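\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\res}{res}
\newcommand{\BK}{\mathrm{BK}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\fin}{\mathrm{f}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bV}{\mathbb V}
\newcommand{\bU}{\mathbb U}
\newcommand{\bD}{\mathbb D}
\newcommand{\bM}{\mathbb M}
\newcommand{\cS}{\mathcal S}
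\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lp}{\mathscr L_p}
\newcommand{\hf}{\mathbf f}
\newcommand{\hg}{\mathbf g}
\newcommand{\hh}{\mathbf h}
\newcommand{\hk}{\boldsymbol\kappa}
\newcommand{\hxi}{\boldsymbol\xi}

\begin{document}

\title{Derived diagonal classes and Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rivero's derived reciprocity law, which expresses the
logarithm of a derived diagonal class at an exceptional point of weights $(2,1,1)$
as an $\cL$-invariant times a triple product $p$-adic $L$-value. On a surface
through that point the relevant local representation is an unramified twist of
$\Z_p(1)$, so Kummer theory turns the local class into a power series, which can
be read off at classical points. Neither Perrin-Riou's regulator nor the improved
diagonal class is needed to construct the local derivative and compute it. We also
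recover the link with the elliptic Stark conjecture from a single determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The elliptic Stark conjecture of Darmon, Lauder and Rotger \cite{DLR} describes a
triple product $p$-adic $L$-value at weights $(2,1,1)$ in terms of points on an
elliptic curve. By the work of Darmon--Rotger \cite{DR3} and
Bertolini--Seveso--Venerucci \cite{BSV}, this value is usually a logarithm of a
generalized Kato class. When the curve has split multiplicative reduction at $p$,
an Euler factor may vanish and reduce that relation to $0=0$. Rivero \cite{Riv}
showed that the $L$-value can then be recovered from a \emph{derivative} of the
class, in analogy with results of Castella \cite{Cas} on Heegner points and of
Rivero--Rotger \cite{RR} on Beilinson--Flach elements. The purpose of this note is
to prove his theorem by more elementary means.

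\vskip 12pt

{\bf Setting and notations.} We work in the setting of \cite{Riv}. Let $p$ be an odd
prime, fix an embedding $\bar\Q\subset\bar\Q_p$, and let
\[ f\in S_2(pN_f),\qquad g\in S_1(N_g,\chi),\qquad h\in S_1(N_h,\bar\chi) \]
be newforms, with $p\nmid N_fN_gN_h$ and $(N_f,N_gN_h)=1$. The form $f$ corresponds
to an elliptic curve $E/\Q$ with split multiplicative reduction at $p$, so that
$\alpha_f:=a_p(f)=1$. Write $\alpha_g,\beta_g$ and $\alpha_h,\beta_h$ for the
eigenvalues of the arithmetic Frobenius $\Fr_p$ on the Artin representations $V_g$
and $V_h$, and let $L$ be a number field over which all these data are defined. We
assume that
\begin{enumerate}
\item[(H1)] $V_g$ and $V_h$ are residually irreducible;
\item[(H2)] $\alpha_g\not\equiv\beta_g$ and $\alpha_h\not\equiv\beta_h$ modulo $p$;
\item[(H3)] $g$ has no real multiplication by a field in which $p$ splits.
\end{enumerate}

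Let $\hf,\hg,\hh$ be the Hida families which specialize to $f,g_\alpha,h_\alpha$ at
a point $w_0=(x_0,y_0,z_0)$. The weights of a point $w=(x,y,z)$ are denoted by
$(k,\ell,m)$. Once test vectors are fixed, there are a $p$-adic $L$-function
$\Lp^{g_\alpha}=\Lp^{g_\alpha}(\hf,\hg,\hh)$, with region of interpolation
$\ell\geq k+m$, and a diagonal class
\[ \hk=\kappa(\hf,\hg,\hh)\in H^1(\Q,\bV), \]
where $\bV$ is the self-dual twist of
$\bV_{\hf}\hat\otimes\bV_{\hg}\hat\otimes\bV_{\hh}$.

\vskip 12pt

{\bf (i) The derived reciprocity law.} Suppose that $\alpha_g\beta_h=1$. Then
$\alpha_h=1/\beta_g$, and $h_\alpha$ is also written $h_{1/\beta}$. Let $\cD$ be the
curve through $w_0$ on which $z=z_0$ and the weights are $(2+t,1+t,1)$. The derived
class $\kappa'(f,g_\alpha,h_{1/\beta})$ is the value at $t=0$ of $\hk|_{\cD}/t$.
Denoting by a prime the derivative of a $U_p$-eigenvalue with respect to the weight,
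put
\[ \cL=\frac{\alpha_g'}{\alpha_g}-\frac{\alpha_f'}{\alpha_f}. \]
The following is \cite[Theorems 1.1 and 3.9]{Riv}. We prove it, with its constant,
as Theorem \ref{main}.

\begin{theorem}\label{intro}
The $g$-component at $p$ of the derived class is crystalline, and
\[ \big\langle\log_{\BK}\big(\kappa_p'(f,g_\alpha,h_{1/\beta})^g\big),\,
\omega_f\otimes\eta_{g_\alpha}\otimes\omega_{h_{1/\beta}}\big\rangle
=\cL\cdot\Lp^{g_\alpha}(w_0)\pmod{L^\times}. \]
\end{theorem}

The proof in \cite{Riv} rests on two constructions. The improved diagonal class of
\cite{BSV}, which is geometric, shows that $\hk$ vanishes at $w_0$. The
three-variable Perrin-Riou regulator gives a reciprocity law in families, which is
then differentiated. We replace both by one remark. On the surface $\ell=k+m-2$,
inertia acts on the $g$-component of $\bV$ through the cyclotomic character. Kummer
theory over the maximal unramified extension of $\Q_p$ then shows that a local class
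is \emph{the same thing} as its logarithm, which is a power series. The classical
points identify this series as an Euler factor times $\Lp^{g_\alpha}$. Its constant
term on $\cD$ gives the vanishing of the local class, and its linear term gives the
theorem.

The only relation between $\hk$ and $\Lp^{g_\alpha}$ that we quote is the $p$-adic
Gross--Zagier formula at balanced crystalline points, where there is no exceptional
zero. Theorem \ref{intro} concerns one local component of the derived class, and we
construct that component directly. That the whole global class is divisible by $t$
is a separate result of \cite{BSV}, which we do not reprove (see Remark
\ref{global}).

\begin{rem*}
The Kummer theory we use is standard. It underlies the construction of Coleman maps
for unramified modules in \cite[\S4]{FK}, \cite[\S4.1]{Sh} and \cite{LZ}; our point
is that here one can stop before introducing the cyclotomic tower. Obtaining $\cL$ as
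the derivative of the Euler factor is Rivero's idea, in the tradition of
Greenberg--Stevens, and a formula equivalent to our Proposition \ref{closed} is
deduced from the two constructions above in the proof of
\cite[Proposition 3.10]{Riv}. When $h$ is dual to $g$, the local vanishing is also
obtained in \cite[Proposition 3.5]{Riv}, as a limit of exceptional zeros at weights
$(2,\ell,\ell)$. For the approach to exceptional zeros through improved regulators,
see \cite{Ven} and, more recently, \cite[\S6]{AOR}.
\end{rem*}

{\bf (ii) The elliptic Stark conjecture.} When $\alpha_g\alpha_h=1$, Rivero relates
the conjecture of \cite{DLR} to a conjecture on a second derivative and to the period
conjecture of \cite{DR2}. In Section \ref{stark}, which is not needed for Theorem
\ref{intro}, we condense his argument into one identity, valid without any
non-vanishing assumption on the regulators.

\section{Preliminaries}

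This section collects the facts about diagonal classes that are used in the proof. No
condition is imposed on $\alpha_g\beta_h$ until \S\ref{derived}.

\subsection{The local class}

The eigencurve is \'etale over weight space at $x_0$ by Hida theory. It is \'etale at
$y_0$ and smooth at $z_0$ by \cite{BeDi}. We may therefore identify a small
neighbourhood $\cS$ of $w_0$ in the surface $\ell=k+m-2$ with a product of open discs
around $x_0$ and $z_0$. Its ring of bounded functions is
\[ R_{\cS}=\Lambda_{\cS}[1/p],\qquad \Lambda_{\cS}=\mathcal O[[X,Z]], \]
where $\mathcal O$ is the ring of integers of a finite extension of $\Q_p$ containing
$L$, the variable $Z$ is a coordinate at $z_0$, and $t:=k-2=p^rX$ for some $r$. The
curve $\cD$ is given by $Z=0$, and $R_{\cD}=\mathcal O[[X]][1/p]$. We regard
$\Lp^{g_\alpha}$ as an element of $R_{\cS}$.

As a $G_{\Q_p}$-module, $\bV_{\hg}$ has an unramified quotient $\bV_{\hg}^-$ of rank
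one, on which $\Fr_p$ acts as $\alpha_{\hg}=a_p(\hg)$. The kernel $\bV_{\hg}^+$ is the
twist by $\varepsilon_{\mathrm{cyc}}^{\ell-1}$ of the unramified character
$\Fr_p\mapsto\chi(p)\alpha_{\hg}^{-1}$. The same description applies to $\hf$ and
$\hh$. From now on, all triple tensor products include the self-dual twist
$\varepsilon_{\mathrm{cyc}}^{(4-k-\ell-m)/2}$. Let $\bV^+\subset\bV$ be the sum of the
three submodules in which two of the factors are replaced by their $+$ parts. The
class $\hk$ is \emph{balanced}: $\res_p(\hk)$ comes from a unique class in
$H^1(\Q_p,\bV^+)$ \cite[Corollary 8.2]{BSV}. By definition, $\hk_p^g$ is the image of
that class under
\[ \bV^+\longrightarrow
\bV^g:=\bV_{\hf}^+\hat\otimes\bV_{\hg}^-\hat\otimes\bV_{\hh}^+. \]
The cyclotomic exponent of $\bV^g$ is $(k+m-\ell)/2$, which equals $1$ on $\cS$. Hence
\begin{equation}\label{twist}
\bV^g|_{\cS}=\bU(1)[1/p],
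\end{equation}
where $\bU$ is an unramified free $\Lambda_{\cS}$-module of rank one on which $\Fr_p$
acts as
\[ \lambda:=\frac{\bar\chi(p)\,\alpha_{\hg}}{\alpha_{\hf}\,\alpha_{\hh}}
\in\Lambda_{\cS}^\times. \]
Note that $\lambda(w_0)=\alpha_g\beta_h$.

Let $W=W(\bar{\mathbb F}_p)$, and put $\bD(M)=(M\hat\otimes_{\Z_p}W)^{\Fr_p=1}$ for an
unramified pro-$p$ module $M$. By Hilbert's Theorem 90, $\bU\hat\otimes W$ has a basis
fixed by $\Fr_p$. Thus $\bD(\bU)$ is free of rank one, and its formation commutes with
restriction to $\cD$ and to points. The canonical differentials
$\hxi=\omega_{\hf}\otimes\eta_{\hg}\otimes\omega_{\hh}$ of \cite[\S10.1]{KLZ} (see
\cite{DR2} for weight one) give, for $\cS$ small enough, an isomorphism
\begin{equation}\label{triv}
\langle-,\hxi\rangle:\bD(\bU)[1/p]\xrightarrow{\ \sim\ }R_{\cS}.
\end{equation}
At a classical point $w$ it specializes to the pairing of
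$\bD(\bU_w)[1/p]=D_{\dR}(\bV^g_w)$ with
$\hxi(w)=\omega_{\hf_x}\otimes\eta_{\hg_y}\otimes\omega_{\hh_z}$.

\subsection{The formula at classical points}

Let $\cS^{\cl}$ be the set of points of $\cS$ with integer weights $k,m>2$ such that
$k\equiv2$ and $m\equiv1$ modulo $2(p-1)$. These points are balanced, and the three
specializations come from newforms of level prime to $p$. We need two properties.
\begin{enumerate}
\item[(P1)] An element of $R_{\cS}$ which vanishes on $\cS^{\cl}$ is zero. Indeed,
$\cS^{\cl}$ is a product of two infinite sets, and Weierstrass preparation applies to
each variable in turn.
\item[(P2)] $\lambda(w)\neq1$ for $w\in\cS^{\cl}$. Indeed, by Deligne's theorem its
complex absolute value is $p^{((\ell-1)-(k-1)-(m-1))/2}=p^{-1/2}$.
\end{enumerate}

The next statement is the $p$-adic Gross--Zagier formula of \cite{DR1}, combined with
the description of the balanced specializations of $\hk$ in \cite{DR3} and
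\cite[\S8]{BSV}. It is the pointwise identity from which those papers deduce their
three-variable reciprocity law, and it can also be read off by evaluating
\cite[Theorem A]{BSV} at $w$.

\begin{propo}[Darmon--Rotger, Bertolini--Seveso--Venerucci]\label{GZ}
For every $w\in\cS^{\cl}$,
\[ \big\langle\log_{\BK}(\hk_p^g(w)),\hxi(w)\big\rangle
=\mathfrak c(w)\cdot\frac{\lambda(w)-1}{1-p^{-1}\lambda(w)^{-1}}
\cdot\Lp^{g_\alpha}(w). \]
Here $\mathfrak c\in R_{\cS}^\times$ is an elementary factor, depending on the
normalization of $\hk$, with $\mathfrak c(w_0)\in L^\times$.
\end{propo}

In the normalization of \cite[\S3.1]{Riv} one has $\mathfrak c=1$.

\section{Kummer theory and the derived reciprocity law}

\subsection{Local classes as power series}

A local class for an unramified twist of $\Z_p(1)$ has two coordinates, a valuation
and a logarithm, however large the coefficients are.

\begin{lemma}\label{kummer}
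Let $M$ be the inverse limit of a sequence of finite unramified
$\Z_p[G_{\Q_p}]$-modules. There is an isomorphism, natural in $M$,
\[ (\ord,\Log):H^1(\Q_p,M(1))[1/p]\xrightarrow{\ \sim\ }
M^{\Fr_p=1}[1/p]\oplus\bD(M)[1/p]. \]
If $M$ is free of finite rank over $\Z_p$, the kernel of $\ord$ is $H^1_{\fin}$, and
$\Log=\log_{\BK}$ on it.
\end{lemma}

\begin{proof}
Let $K=W[1/p]$, whose absolute Galois group is the inertia group $I$ of $\Q_p$.
Suppose first that $M$ is finite. As $p$ is odd, $K$ has no non-trivial $p$-th root
of unity, so $M(1)^I=0$. Inflation--restriction and Kummer theory give
\[ H^1(\Q_p,M(1))=H^1(I,M(1))^{\Fr_p=1}=(M\otimes K^\times)^{\Fr_p=1}. \]
In $K^\times=p^{\Z}\times\bar{\mathbb F}_p^\times\times(1+pW)$ the middle factor is
$p$-divisible, and $p^{-1}\log$ identifies the last one with $W$, compatibly with
$\Fr_p$. The right hand side is therefore $M^{\Fr_p=1}\oplus\bD(M)$. Now pass to the
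inverse limit, which commutes with $H^1$ because the groups $H^0$ vanish. Inverting
$p$ and multiplying the second coordinate by $p$ gives $(\ord,\Log)$.

For the last assertion put $V=M(1)[1/p]$. Since $\mathrm{Fil}^0D_{\dR}(V)=0$ and the
crystalline Frobenius has slope $-1$, the map $\exp_{\BK}$ is a bijection from
$D_{\dR}(V)=\bD(M)[1/p]$ onto $H^1_{\fin}(\Q_p,V)$. It commutes with restriction to
$K$, where $V$ becomes a sum of copies of $\Q_p(1)$. For $\Q_p(1)$ it sends $\log u$
to the Kummer class of $u\in1+pW$ \cite[Example 3.10.1]{BK}.\footnote{The usual
verification works over $K$. If $\tilde u$ is a compatible system of $p$-power roots
of $u$ and $\tau$ is Fontaine's period, then
$\tau^{-1}\log[\tilde u]\in B_{\mathrm{cris}}^{\varphi=1}$ is congruent to
$\tau^{-1}\log u$ modulo $B_{\dR}^+$, and its coboundary is the Kummer cocycle of
$u$.} Hence $(\ord,\Log)(\exp_{\BK}d)=(0,d)$ for all $d$, as required.
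\end{proof}

By naturality, the isomorphism for $M=\bU$ is $R_{\cS}$-linear and commutes with
restriction to $\cD$ and to points. We can now write down the class $\hk_p^g|_{\cS}$.

\begin{propo}\label{closed}
On $\cS$ we have $\ord(\hk_p^g)=0$ and $\langle\Log(\hk_p^g),\hxi\rangle=F$, where
\[ F:=\mathfrak c\cdot\frac{\lambda-1}{1-p^{-1}\lambda^{-1}}\cdot\Lp^{g_\alpha}. \]
\end{propo}

\begin{proof}
By (P2), $\lambda\neq1$ in the domain $\Lambda_{\cS}$. So $\bU^{\Fr_p=1}=0$, which
gives the first equality. The function $F$ lies in $R_{\cS}$, because $1-p\lambda$ is
a unit of $\Lambda_{\cS}$. The second equality holds on $\cS^{\cl}$ by Lemma
\ref{kummer} and Proposition \ref{GZ}, and hence on $\cS$ by (P1).
\end{proof}

\subsection{The derived class}\label{derived}

A class obtained by dividing $\hk|_{\cD}$ by $t$ is not a priori balanced, so we first
say what its $g$-component is. On $\cD$ the third factor of $\bV$ is $V_h$, which
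splits as $V_h^+\oplus V_h^-$ over $\Q_p$ by (H2). Thus
\[ \bM:=(\bV_{\hf}\hat\otimes\bV_{\hg}^-\otimes V_h^+)|_{\cD} \]
is a quotient of $\bV|_{\cD}$ which contains $\bV^g|_{\cD}$. Inertia acts on the rank
one module $\bM/\bV^g|_{\cD}$ through the non-trivial character
$\varepsilon_{\mathrm{cyc}}^{-t}$, so $H^1(\Q_p,\bV^g|_{\cD})$ is a submodule of
$H^1(\Q_p,\bM)$. For any $s\in H^1(\Q,\bV|_{\cD})$, let $s_p^g$ be the image of
$\res_p(s)$ in $H^1(\Q_p,\bM)$. For balanced classes this is the previous definition.

\begin{theorem}\label{main}
Assume that $\alpha_g\beta_h=1$.
\begin{enumerate}
\item[(a)] There is a unique $\delta\in H^1(\Q_p,\bV^g|_{\cD})$ with
$\hk_p^g|_{\cD}=t\cdot\delta$. The class $\delta(w_0)$ is crystalline, and
\[ \big\langle\log_{\BK}(\delta(w_0)),\,
\omega_f\otimes\eta_{g_\alpha}\otimes\omega_{h_{1/\beta}}\big\rangle
=\frac{\mathfrak c(w_0)}{1-p^{-1}}\cdot\cL\cdot\Lp^{g_\alpha}(w_0). \]
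\item[(b)] Every $\hk'\in H^1(\Q,\bV|_{\cD})$ with $\hk|_{\cD}=t\cdot\hk'$ satisfies
$(\hk')_p^g=\delta$. In particular
$\kappa_p'(f,g_\alpha,h_{1/\beta})^g=\delta(w_0)$, and Theorem \ref{intro} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{twist}, \eqref{triv} and Lemma \ref{kummer},
\[ H^1(\Q_p,\bV^g|_{\cD})\simeq(\bU|_{\cD})^{\Fr_p=1}[1/p]\oplus R_{\cD}. \]
This module is torsion-free, and $\hk_p^g|_{\cD}$ has coordinates $(0,F|_{\cD})$ by
Proposition \ref{closed}. Since $\lambda(w_0)=1$ and $\alpha_{\hh}$ is constant on
$\cD$, we have $\lambda|_{\cD}=1+\cL t+O(t^2)$. Therefore
\[ F|_{\cD}=\frac{\mathfrak c(w_0)}{1-p^{-1}}\cdot\cL\cdot\Lp^{g_\alpha}(w_0)\cdot t
+O(t^2). \]
So $\delta$ exists and is unique: it is the class with coordinates $(0,F|_{\cD}/t)$.
Set $t=0$ and apply the last assertion of Lemma \ref{kummer}.

(b) The difference $(\hk')_p^g-\delta$ is killed by $t$, and the $t$-torsion of
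$H^1(\Q_p,\bM)$ is a quotient of $H^0(\Q_p,\bM/t\bM)$. As $\alpha_g\beta_h=1$, the
$G_{\Q_p}$-module $\bM/t\bM$ is $V_p(E)$ with scalars extended. It has no invariants,
because the torsion subgroup of $E(\Q_p)$ is finite.
\end{proof}

\begin{remark}\label{global}
The global class $\hk'$ to which \cite{Riv} refers is supplied by \cite[\S9]{BSV},
where a class $\kappa_g^*\in H^1(\Q,\bV|_{\cS})$ with
$\hk|_{\cS}=(1-\lambda)\kappa_g^*$ is constructed: one takes
$\hk'=t^{-1}(1-\lambda)\,\kappa_g^*|_{\cD}$. This shows that $\delta$ comes from a
global class, but it plays no part in the proof above.
\end{remark}

\begin{remark}
Two conventions should be kept in mind when comparing with \cite{Riv}. There one
divides by $[\gamma]-1=t\log_p\gamma+O(t^2)$, for a topological generator $\gamma$,
and then rescales to remove the dependence on $\gamma$; at $w_0$ this amounts to
dividing by $t$. Also, the theorem is printed there with
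$\eta_f\otimes\omega_g\otimes\omega_h$. The vector dual to the $g$-component is
$\omega_f\otimes\eta_g\otimes\omega_h$, and this is the one used when the theorem is
applied in \cite[\S5]{Riv}.
\end{remark}

\section{An application to the elliptic Stark conjecture}\label{stark}

We now place ourselves in the situation of \cite[Proposition 5.2]{Riv}. Thus
$\alpha_g\alpha_h=1$ and $L(f\otimes g\otimes h,1)=0$, and the Selmer group
$H^1_{\fin}(\Q,V_f\otimes V_g\otimes V_h)$ has a basis $P,Q$ consisting of elements of
$(E(\bar\Q)\otimes V_g\otimes V_h)^{G_\Q}$. Put $\kappa=\hk(w_0)$, and let $\Lp^f$ be
the $p$-adic $L$-function with region of interpolation $k\geq\ell+m$. In this section
we quote one further result, as does \cite{Riv}: by \cite[Theorem B]{BSV} and
\cite[\S2]{BSV2}, $\kappa$ lies in the Selmer group and
\begin{equation}\label{second}
\partial_k^2\Lp^f(w_0)=\big\langle\log_{\BK}(\res_p\kappa),
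\omega_f\otimes\omega_{g_\alpha}\otimes\omega_{h_\alpha}\big\rangle\pmod{L^\times}.
\end{equation}

Choose $L$-rational Frobenius eigenbases $e_g^\alpha,e_g^\beta$ of $V_g$ and
$e_h^\alpha,e_h^\beta$ of $V_h$. Following \cite{DR2}, define non-zero periods by
\[ \omega_{g_\alpha}=\Omega_{g_\alpha}\otimes e_g^\alpha,\qquad
\eta_{g_\alpha}=\Xi_{g_\alpha}\otimes e_g^\beta,\qquad
\omega_{h_\alpha}=\Omega_{h_\alpha}\otimes e_h^\alpha,\qquad
\cL_{g_\alpha}=\Omega_{g_\alpha}/\Xi_{g_\alpha}. \]
Write the formal group logarithm of a Selmer class $s$ as
$\sum_{i,j}\log_{ij}(s)\,e_g^i\otimes e_h^j$, with $\log_{ij}(s)\in\bar\Q_p$, and set
\begin{align*}
\Reg_{g_\alpha}&=\log_{\alpha\alpha}(P)\log_{\alpha\beta}(Q)
-\log_{\alpha\alpha}(Q)\log_{\alpha\beta}(P),\\
\Reg_f&=\log_{\alpha\alpha}(P)\log_{\beta\beta}(Q)
-\log_{\alpha\alpha}(Q)\log_{\beta\beta}(P).
\end{align*}
These are the regulators of \cite[\S5.1]{Riv}, where the dual basis is used and the
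labels $\alpha,\beta$ are accordingly interchanged.

\begin{propo}\label{det}
We have
\[ \cL_{g_\alpha}\cdot\Lp^{g_\alpha}(w_0)\cdot\Reg_f
=\partial_k^2\Lp^f(w_0)\cdot\Reg_{g_\alpha}\pmod{L^\times}. \]
\end{propo}

\begin{proof}
The classes $\kappa,P,Q$ are linearly dependent, so the $3\times3$ matrix of their
values under $\log_{\alpha\alpha},\log_{\alpha\beta},\log_{\beta\beta}$ is singular.
Since $\kappa$ is balanced, $\log_{\alpha\alpha}(\kappa)=0$. Expanding along the row
of $\kappa$ gives
\begin{equation}\label{minor}
\log_{\alpha\beta}(\kappa)\cdot\Reg_f=\log_{\beta\beta}(\kappa)\cdot\Reg_{g_\alpha}.
\end{equation}
Here $\lambda(w_0)=\alpha_g/\beta_g$ is a root of unity different from $1$, and the
pairings on $V_g$ and $V_h$ are alternating. Hence Proposition \ref{closed} at $w_0$
and \eqref{second} read, modulo $L^\times$,
\[ \Lp^{g_\alpha}(w_0)=\Xi_{g_\alpha}\Omega_{h_\alpha}\log_{\alpha\beta}(\kappa),
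\qquad
\partial_k^2\Lp^f(w_0)=\Omega_{g_\alpha}\Omega_{h_\alpha}\log_{\beta\beta}(\kappa). \]
Multiply \eqref{minor} by $\Omega_{g_\alpha}\Omega_{h_\alpha}$.
\end{proof}

Let $u_{g_\alpha}$ be the Gross--Stark unit of \cite{DLR}. Substituting in Proposition
\ref{det} gives \cite[Proposition 5.2]{Riv}.

\begin{coro}
If $\Reg_f$ and $\Reg_{g_\alpha}$ are non-zero, any two of the following equalities
modulo $L^\times$ imply the remaining one:
\[ \text{\rm(a)}\ \ \Lp^{g_\alpha}(w_0)=\frac{\Reg_{g_\alpha}}{\log_p(u_{g_\alpha})},
\qquad \text{\rm(b)}\ \ \partial_k^2\Lp^f(w_0)=\Reg_f,
\qquad \text{\rm(c)}\ \ \cL_{g_\alpha}=\log_p(u_{g_\alpha}). \]
\end{coro}

Under this non-vanishing assumption, the elliptic Stark conjecture (a) is thus
equivalent to the period conjecture (c) whenever (b) is known. Theorem 1.4 of
\cite{Riv} is this equivalence for certain theta series, for which (b) is taken there
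from \cite{BSV2}; we do not revisit that input.

\end{document}
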